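# INELASTIC COLLISIONS OF OPTICAL SOLITONS IN THE HIGHER ORDER NONLINEAR SCHRÖDINGER EQUATION

Claude

*Autonomous unpublished manuscript*

PACS numbers: 42.81.Dp, 02.30.Jr, 42.65.Tg, 05.45.Yv

**Abstract.** We consider the higher order nonlinear Schrödinger equations that are gauge equivalent to a complex modified KdV equation with bright solitons. We prove that only the Hirota and Sasa–Satsuma equations allow elastic collisions at all speeds and phases. For every other ratio of coefficients proposed by Ghosh and Nandy, and in a wider range, every collision of two solitons that are neither in phase nor in antiphase is inelastic. The obstruction is a reflection coefficient of the soliton, which we control through a recurrence with a positivity property. For one further ratio this coefficient vanishes identically, and the obstruction appears at second order.

---

Pulses in an optical fibre are useful carriers of information to the extent that they survive encounters with one another. For femtosecond pulses the envelope $E(z,\tau)$ obeys the higher order nonlinear Schrödinger (HNLS) equation [1]

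$$
E_z=i(\alpha_1E_{\tau\tau}+\alpha_2|E|^2E)+\alpha_3E_{\tau\tau\tau}+\alpha_4(|E|^2E)_\tau+\alpha_5(|E|^2)_\tau E. \tag{1}
$$

Here $z$ is distance, $\tau$ is retarded time, and the coefficients are real. The five terms account for group velocity dispersion, the Kerr effect, third order dispersion, self-steepening and the delayed nonlinear response. We ask for which coefficients two solitons leave a collision as two solitons and nothing else.

As in [2], assume $\alpha_3\ne0$ and $\alpha_1\alpha_4=3\alpha_2\alpha_3$. The gauge transformation

$$
E=e^{i(\Omega\tau+2\alpha_3\Omega^3z)}q(t,x),\quad x=\tau+3\alpha_3\Omega^2z,\quad t=-\alpha_3z,\quad \Omega=-\frac{\alpha_1}{3\alpha_3} \tag{2}
$$

turns (1) into the complex modified KdV equation

$$
q_t+q_{xxx}+\gamma_1|q|^2q_x+\gamma_2(|q|^2)_xq=0,\qquad \gamma_1=\frac{\alpha_4}{\alpha_3},\quad\gamma_2=\frac{\alpha_4+\alpha_5}{\alpha_3}. \tag{3}
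$$

Equation (3) is integrable for the ratios $1:\gamma_1:\gamma_2=1:6:0$ (Hirota [3]) and $1:6:3$ (Sasa–Satsuma [4]). Ghosh and Nandy [2] proposed Lax pairs for all ratios $1:6l:3m$. Sakovich [5] showed that for distinct nonzero $l,m$ their compatibility condition is overdetermined and forces $q$ to have constant phase. The Painlevé test [5] and the prolongation method [6] single out the two known cases.

These algebraic tests do not determine what happens in a collision. Solitons exist whenever $\gamma_1+2\gamma_2>0$ [7], and their stability was studied in [8]. The real modified KdV multi-solitons solve (3) for all such coefficients. Non-soliton behaviour was seen numerically for $\gamma_1=\gamma_2$ [9], but to our knowledge no collision has been proved inelastic for any ratio.

Such proofs exist for scalar generalized KdV equations. Martel and Merle [10] and Muñoz [11] treated very different speeds. For the quartic equation, Martel and Merle [12] treated an explicit range of speeds, and Liu and Yang [13] recently treated all speeds.

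In this paper we treat the whole family (3) with $\gamma_1+2\gamma_2>0$. Multiplying $q$ by a constant gives

$$
u_t=K(u):=-u_{xxx}-N(u),\qquad N(u)=A|u|^2u_x+B(|u|^2)_xu,\qquad A+2B=6. \tag{4}
$$

The only remaining parameter is the real number

$$
\mu^2:=A-2=\frac{4(\gamma_1-\gamma_2)}{\gamma_1+2\gamma_2},
$$

which may be negative. We take $\mu\ge0$ when $\mu^2\geq0$. The Sasa–Satsuma and Hirota equations are $\mu=1$ and $\mu=2$. All the ratios of [2] have $\mu^2\le4$.

Put $Q=\operatorname{sech}$ and $T=\tanh$. The solitons of (4) are $e^{i\theta}kQ(k(x-k^2t-x_0))$. We call a solution a *two-soliton at $+\infty$*, with amplitudes $k_1>k_2>0$, if

$$
\Big\|u(t)-\sum_{j=1}^2e^{i\theta_j(t)}k_jQ\big(k_j(\cdot-x_j(t))\big)\Big\|_{H^1}\to0\qquad(t\to+\infty)
$$

for some functions $\theta_j,x_j$ with $|x_1-x_2|\to\infty$. The definition at $-\infty$ is the same. By Lemma 1 below the phases can be taken constant, so the relative phase $\Theta=\theta_2-\theta_1$ is well defined. A solution is *pure* if it is a two-soliton at both ends.

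**Theorem.** *Let $\gamma_1+2\gamma_2>0$.*

*(a) Two-solitons at $-\infty$ exist with arbitrary distinct amplitudes, phases and positions.*

*(b) Let $\mu^2\ne1,4$, and let $u$ be a two-soliton at $-\infty$ with $\Theta\notin\pi\mathbb Z$ and $k=k_2/k_1$. Then $u$ is not a two-soliton at $+\infty$ in each of these cases:*

1. *$\mu^2\le9$ (that is, $5\gamma_1+22\gamma_2\ge0$) or $\mu$ is an integer $\ge5$, and $k\in(0,1)$ is arbitrary;*
2. *$\mu>3$ is not an integer, and $k$ lies outside a finite set depending only on $\mu$;*
3. *$\mu=4$, and $k$ is smaller than an absolute constant.*

*Consequently, pure two-solitons with $\Theta\notin\pi\mathbb Z$ exist for every amplitude ratio if and only if (3) is the Hirota or the Sasa–Satsuma equation.*

The "if" part is given by the explicit solutions in [14]. The condition on $\Theta$ is necessary, because the real two-solitons are pure.

We follow the strategy of [12], which compares the tails imposed by the two ends of the time axis. The finite expansion, the subtraction of the ingoing slow soliton, the spatial Laplace transform and the use of a Taylor recurrence are as in [13]. Those results do not apply to (4), which is a system, generally not in divergence form, and integrable on real functions. What is new here is the obstruction in the phase direction, its analysis for all coefficients, and the second order obstruction for $\mu=4$.

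We start with the conservation laws. Write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, and let $\|\cdot\|$ be the $H^1$ norm. Primes on $N,K,H$ denote real Fréchet derivatives, and $\gamma>0$ denotes a small constant that may decrease. Throughout, $\chi$ is a smooth increasing cutoff from $0$ on $(-\infty,0]$ to $1$ on $[1,\infty)$.

Along (4), both $\int|u_x|^2$ and $\int|u|^4$ have time derivative $-6\int(|u|^2)_x|u_x|^2$. Hence

$$
M=\int|u|^2,\qquad H=\tfrac12\int(|u_x|^2-|u|^4)
$$

are conserved. For every smooth decaying $w$,

$$
\langle w,N(w)\rangle=\langle w,K(w)\rangle=\langle H'(w),K(w)\rangle=0. \tag{5}
$$

We use two published facts.

* Equation (4) is locally well posed in $H^s$ for $s>3/4$, with continuous dependence and persistence of regularity [15]. Solutions in $H^1$ are therefore global. The differential inequalities below are derived for smooth solutions and pass to $H^1$ in integrated form.
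* The operator $H''(Q)+1$ annihilates $Q_x$ and $iQ$. Its quadratic form is at least $c_0\|v\|^2$ on the orthogonal complement of $Q,Q_x,iQ$ [16]. The same coercivity holds for two distant solitons when their forms are joined by slowly varying positive weights [17].

A two-soliton has $M=2(k_1+k_2)$ and $H=-(k_1^3+k_2^3)/3$. A pure solution therefore has the same amplitudes at both ends. We scale them to $k_1=1$, $k_2=k$. By the symmetry $u(t,x)\mapsto u(-t,-x)$, we may prescribe the data at $+\infty$. The first two lemmas adapt the energy methods of [13, 17, 18].

**Lemma 1.** *If $u$ is a two-soliton at $+\infty$, there are exact solitons $R_1,R_2$ with $\|u-R_1-R_2\|\le Ce^{-\gamma t}$.*

*Proof.* By the implicit function theorem, choose $C^1$ parameters such that $\eta=u-\tilde R_1-\tilde R_2$ is orthogonal to $\partial_x\tilde R_j$ and $i\tilde R_j$. Here $\tilde R_j$ are the modulated solitons. Then $\|\eta\|\to0$, and differentiating the orthogonality relations gives

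$$
|\dot x_j-k_j^2|+|\dot\theta_j|\le C\|\eta\|+Ce^{-k|x_1-x_2|/2}. \tag{6}
$$

In particular $x_j=k_j^2t+o(t)$.

Put $c=(1+k^2)/2$ and $\phi=(1+e^{-\kappa(x-ct)})^{-1}$, with $\kappa$ small. Let $M_1,H_1$ be $M,H$ with the weight $\phi$ inserted. The local conservation laws give

$$
\dot M_1=\int\phi_x(-3|u_x|^2-c|u|^2+3|u|^4)+\int\phi_{xxx}|u|^2,
$$

$$
\dot H_1=\int\phi_x\big(-\tfrac32|u_{xx}|^2-\tfrac c2|u_x|^2+J\big)+\tfrac12\int\phi_{xxx}|u_x|^2,
$$

where $|J|\le C(|u|^3|u_{xx}|+|u|^2|u_x|^2+|u|^4+|u|^6)$. We have $|\phi_{xxx}|\le\kappa^2\phi_x$. Moreover, $u$ is small between the solitons, and $\phi_x$ is exponentially small in $t$ elsewhere. With $b=k^2/4$, both $\dot M_1$ and $\dot H_1+b\dot M_1$ are therefore at most $Ce^{-\gamma t}$.

The quantities $\Delta_M=M_1-2$ and $\Delta_H=H_1+\frac13$ tend to zero. Integration up to $+\infty$ gives

$$
\Delta_M\ge-Ce^{-\gamma t},\qquad \Delta_H+b\Delta_M\ge-Ce^{-\gamma t}.
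$$

Expand $H+k_j^2M/2$ about $\tilde R_j$, with weight $\phi$ for $j=1$ and $1-\phi$ for $j=2$. Up to $O(\|\eta\|^3+e^{-\gamma t})$, the quadratic parts are

$$
\mathcal Q_1=\Delta_H+\tfrac12\Delta_M,\qquad \mathcal Q_2=-\Delta_H-2b\Delta_M.
$$

Since $b\mathcal Q_1+\mathcal Q_2=-(1-b)(\Delta_H+b\Delta_M)-b(\frac12+b)\Delta_M$ up to the same error,

$$
b\mathcal Q_1+\mathcal Q_2+\tfrac b2|\Delta_M|\le C(\|\eta\|^3+e^{-\gamma t}).
$$

Also $|\langle\eta,\tilde R_j\rangle|\le C(|\Delta_M|+\|\eta\|^2+e^{-\gamma t})$. Coercivity now gives $\|\eta\|^2\le Ce^{-\gamma t}$. Integrating (6) finishes the proof. ∎

**Lemma 2.** *Put $R=R_1+R_2$. Let $U$ be smooth, with $\|U-R\|_{H^4}\le Ce^{-\gamma t}$, and suppose that $f=U_t-K(U)$ satisfies $\|f\|\le Ce^{-\lambda t}$ with $\lambda>0$. Every solution with $\|u-R\|\le Ce^{-\gamma t}$ then satisfies $\|u-U\|\le Ce^{-\lambda t}$. Such a solution exists.*

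*Proof.* Put $v=u-U$. Let $\omega(t,x)$ pass from $k^2$ on the left to $1$ on the right, over an interval of length proportional to $t$ midway between the solitons. Define

$$
\mathcal F=H(U+v)-H(U)-\langle H'(U),v\rangle+\tfrac12\int\omega|v|^2,\qquad \mathcal E=t^{-1}\|v\|+\|v\|^2+\|f\|.
$$

We use conservation of $H(u)$ and the first derivative of the last identity in (5) at $w=U$. They give

$$
\dot{\mathcal F}=\tfrac12\langle H'(U),N''(U)(v,v)\rangle-\langle\omega v,N'(U)v\rangle+O(\mathcal E\|v\|).
$$

Since $H'(R_j)=-k_j^2R_j$, the two displayed terms equal

$$
-\sum_jk_j^2\Big[\tfrac12\langle R_j,N''(R_j)(v,v)\rangle+\langle v,N'(R_j)v\rangle\Big]+O(e^{-\gamma t}\|v\|^2).
$$

Each bracket is the quadratic part of $\langle w,N(w)\rangle$ at $R_j$, and so vanishes. Thus $|\dot{\mathcal F}|\le C\mathcal E\|v\|$. The linear part of $\langle w,K(w)\rangle=0$ similarly gives $|\frac d{dt}\langle v,R_j\rangle|\le C\mathcal E$.

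Let $v^\perp$ be the part of $v$ orthogonal to the four modes $\partial_xR_j,iR_j$. Each mode solves the equation linearized at $R_j$. Hence the inner products of $v$ with these modes have derivatives $O(\|v^\perp\|+\mathcal E)$. Coercivity gives

$$
\|v^\perp\|^2\le C\Big(|\mathcal F|+\sum_j\langle v,R_j\rangle^2+\mathcal E\|v\|\Big).
$$

Fix $0<\lambda_0<\min(\gamma,\lambda)$ and put $\mathcal N(t)=\sup_{t'\ge t}e^{\lambda_0(t'-t)}\|v(t')\|$. Integrating these inequalities from $+\infty$ gives

$$
\mathcal N\le C\big(t^{-1/2}\mathcal N+\mathcal N^{3/2}+(e^{-\lambda t}\mathcal N)^{1/2}+e^{-\lambda t}\big).
$$

Since $\mathcal N\to0$, it follows that $\mathcal N\le Ce^{-\lambda t}$.

For existence, take $U=R$ and the solutions $u_n$ with $u_n(n)=R(n)$. The same inequalities, integrated from $n$, and a continuity argument give $\|u_n-R\|\le Ce^{-\gamma t}$ on $[t_0,n]$, uniformly in $n$.

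The local mass identity with a cutoff of width $L$ shows that mass crosses this cutoff at rate $O(1/L)$. Hence $u_n(t_0)$ is tight in $L^2$, and a subsequence converges in $H^{7/8}$. By continuous dependence, the solution starting from the limit satisfies the bound. ∎

This proves part (a). We next describe how the tail of the slow soliton scatters off the fast one. Put

$$
y=x-t,\qquad g(r)=r-r^3,\qquad \sigma=g(k),\qquad h=e^{-\sigma t}.
$$

Translations and a phase rotation allow us to take

$$
R_1=Q(y),\qquad R_2=\frac{2ke^{i\Theta}w}{1+w^2}=\sum_{n\ \mathrm{odd}}q_nw^n,\qquad w=he^{-ky}.
$$

The series converges for $w<1$. We set $q_n=0$ for even $n$. Let $\mathcal L=\partial_y^3-\partial_y+N'(Q)$, and let $n_0$ be the largest integer with $n_0k<1$.

**Lemma 3.** *There are profiles $P_0=Q,P_1,\dots,P_{n_0}$ such that*

$$
\Big\|u-R_2-\sum_{n=0}^{n_0}h^nP_n(y)\Big\|\le C_\lambda e^{-\lambda t}\qquad\text{for every }\lambda<1-k^2. \tag{7}
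$$

*With all its derivatives, $P_n$ is $O(e^{(1-nk)y})$ at $-\infty$ and decays exponentially at $+\infty$.*

*Proof.* We first show that $\mathcal L-\lambda:H^3\to L^2$ is invertible for $\lambda>0$. It is a compact perturbation of the invertible operator $\partial_y^3-\partial_y-\lambda$, so injectivity suffices.

Expand $\langle w,K(w)+w_y\rangle=0$ and $\langle H'(w)+w,K(w)+w_y\rangle=0$ at $Q$. This gives

$$
\langle Q,\mathcal LV\rangle=0,\qquad \langle(H''(Q)+1)V,\mathcal LV\rangle=0.
$$

If $\mathcal LV=\lambda V$, coercivity puts $V$ in the span of $Q_y$ and $iQ$. But $\mathcal L$ vanishes there, so $V=0$.

For $U=R_2+P$ with $P=\sum h^nP_n$, the residual is

$$
f=(\partial_t+\partial_y^3-\partial_y)P+N(R_2+P)-N(R_2).
$$

The coefficient of $h^n$, for $n\ge1$, is $(\mathcal L-n\sigma)P_n+F_n$. Here $F_n$ is trilinear in the earlier profiles and the functions $q_je^{-jky}$, and each of its terms contains a profile. Inductively, $F_n$ is $O(e^{(1-nk)y})$ at $-\infty$ and decays exponentially at $+\infty$.

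Define $P_n=-(\mathcal L-n\sigma)^{-1}F_n$. The equation $m^3-m=n\sigma$ has one root $m>1$ and two roots with negative real part. Convolution with the Green function of $\partial_y^3-\partial_y-n\sigma$ therefore gives the stated bounds.

Put $\ell=(1-k^2)t$, and note that $(n_0+1)k\ge1$. We estimate $f$ and $f_y$ in three regions.

* On $y\le-\ell$, $P$ and its derivatives are $O(e^{-\ell})$ in $L^2$, and hence so is $f$.
* On $-\ell\le y\le0$ we have $w\le1$, and $h^nP_n$ is $w^n$ times a function of size $O(e^y)$. Taylor's formula in $w$ gives $|f|\le Ce^yw^{n_0+1}\le Ce^yw^{1/k}=Ce^{-\ell}$.
* On $y\ge0$, Taylor's formula in $h$ gives $|f|\le Ch^{n_0+1}e^{-\gamma y}\le Ce^{-\ell}e^{-\gamma y}$.

Thus $\|f\|\le C\sqrt t\,e^{-\ell}$, and Lemma 2 applies. ∎

To carry information from $t=-\infty$ across the collision, we use a version of Kato's weighted identity [19]. In the next lemma only, $y=x-ct-L$ and all integrals are over $y>0$. For $r,\kappa>0$ and $n\ge0$ put

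$$
\psi_n=\chi(y)e^{ry}(1+e^{\kappa(y-n)})^{-r/\kappa},\qquad r_n=\frac r{1+e^{\kappa(y-n)}}.
$$

Each $\psi_n$ is bounded, and $\psi_n\uparrow\chi e^{ry}$ as $n\to\infty$.

**Lemma 4.** *Given $c,r,\varepsilon,\kappa_0>0$, there are $\kappa,\varepsilon_0,c_1>0$ with the following property. Let $U$ be smooth with residual $f$, and put $v=u-U$. If $|U|+|U_y|\le\varepsilon_0e^{-\kappa_0y}$ and $|v|\le\varepsilon_0$ on $y\ge0$, then, uniformly in $n$,*

$$
\frac d{dt}\int\psi_n^2|v|^2+c_1\int r_n\psi_n^2|v_y|^2\le2\int(r_n^3-cr_n+\varepsilon)\psi_n^2|v|^2+C\|v\|_{H^1(0,1)}^2+C\int\psi_n^2|f|^2. \tag{8}
$$

*Proof.* Drop the index on $\psi$. The linear part of the equation contributes

$$
-3\int(\psi^2)'|v_y|^2+\int\big((\psi^2)'''-c(\psi^2)'\big)|v|^2.
$$

All contributions from $0\le y\le1$ are $O(\|v\|^2_{H^1(0,1)})$. On $y\ge1$ we have $(\psi^2)'=2r_n\psi^2$ and $(\psi^2)'''=(8r_n^3+O(\kappa))\psi^2$. Substituting $\psi v_y=(\psi v)_y-r_n\psi v$ and integrating by parts gives

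$$
\int r_n\psi^2|v_y|^2\ge\int(r_n^3-C\kappa)\psi^2|v|^2-C\|v\|^2_{H^1(0,1)}.
$$

Apply this to all but a small fraction of the term $-6\int r_n\psi^2|v_y|^2$. This yields the rate $2(r_n^3-cr_n)$, up to an arbitrarily small error.

For the nonlinear terms, $\langle\psi^2v,N(v)\rangle=-\frac32\int(\psi^2)'|v|^4$. Every other term of $N(U+v)-N(U)$ is $O(\varepsilon_0^2e^{-\kappa_0y}(|v|+|v_y|))$. Since $e^{-\kappa_0y}\le2r_n/r$ for $\kappa\le\kappa_0$, these terms are absorbed when $\varepsilon_0$ is small. The term containing $f$ is handled by Young's inequality. ∎

From now on $u$ is pure. Let $R_2^-$ be its slow soliton at $-\infty$, continued as an exact solution for all times. We claim that

$$
\int_0^\infty e^{2rx}|u(t)-R_2^-(t)|^2dx<\infty\qquad\text{for all }t\text{ and all }r<1. \tag{9}
$$

Apply Lemma 3 to $u(-t,-x)$, using the bound on $P$ in the first region. As $t\to-\infty$, the $H^1$ norm of $u-R_2^-$ to the right of the slow soliton is then $O(e^{\lambda t})$ for every $\lambda<1-k^2$.

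Take $k<r<1$ and choose $\varepsilon,\lambda$ with $r^3-k^2r+\varepsilon<\lambda<1-k^2$. On any interval $(-\infty,t_1]$, the hypotheses of Lemma 4 hold with $c=k^2$, $U=R_2^-$ and $f=0$, once $L$ is large. Since $r_n^3-k^2r_n\le r^3-k^2r$, Gronwall's inequality can be started at $-\infty$. It gives a bound independent of $n$, and monotone convergence proves (9).

We now compare (9) with (7). Return to $y=x-t$, write $R_2^-=\sum q_n^-h^ne^{-nky}$, and put

$$
D_0=Q,\qquad D_n=P_n+(q_n-q_n^-)e^{-nky}.
$$

The positive roots of $g(r)=\sigma$ are $k$ and

$$
k'=\tfrac12\big(\sqrt{4-3k^2}-k\big)\in(0,1),\qquad k^2+kk'+k'^2=1.
$$

The maximum of $g$ on $[0,1]$ is $g_*=2/(3\sqrt3)$. Set

$$
(n_1,r_*)=\begin{cases}(\lfloor g_*/\sigma\rfloor,\ 1),&k\le1/\sqrt3,\\ (1,\ k),&k>1/\sqrt3.\end{cases}
$$

In both cases $1\le n_1\le n_0$ and $r_*>k'$.

**Lemma 5.** *If $u$ is pure, then $D_n=O(e^{-ry})$ at $+\infty$ for all $r<r_*$ and $1\le n\le n_1$.*

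*Proof.* The profile equations have a regular singular point at $e^{-y}=0$. Their exponents are real because $n\sigma\le g_*$. For large $y$, each $D_n$ is therefore a convergent sum of terms $y^je^{-my}$ with real $m>0$.

Suppose that the smallest exponent $m$ occurring in $D_1,\dots,D_{n_1}$ is less than $r_*$. If $k>1/\sqrt3$, this means $m=k'$, since $P_1+q_1e^{-ky}$ solves $\mathcal LV=\sigma V$. If $k\le1/\sqrt3$, then $1-k^2>g_*$. In either case we can choose

$$
\max_{[0,m]}g<\lambda<\min\big((n_1+1)\sigma,\ 1-k^2\big).
$$

On $y\ge0$ take $U=R_2^-+\sum_{n=0}^{n_1}h^nD_n$ and $v=u-U$. This $U$ agrees through order $h^{n_1}$ with the approximation in Lemma 3. Every remaining term of its residual contains one factor $D_n$ and two more decaying factors. So for small $\delta>0$,

$$
\|v\|_{H^1(y>0)}\le Ce^{-\lambda t},\qquad |f|\le Ce^{-\lambda t-(m+2\delta)y},\qquad |U|+|U_y|\le C(e^{-y}+he^{-\delta y}).
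$$

For $0<r<m$, (9) gives $e^{ry}v\in L^2(y>0)$. Apply (8) with $c=1$ and $L$ large. It first gives bounds uniform in $n$ on bounded time intervals. Letting $n\to\infty$ in its integrated form then replaces $r_n^3-r_n$ by $-g(r)$. Thus, for every $\varepsilon>0$,

$$
\|e^{ry}v(t)\|^2_{L^2(y>0)}+\int_t^{t+1}\|e^{ry}v\|^2_{H^1(y>0)}\,dt'\le Ce^{-2(g(r)-\varepsilon)t}. \tag{10}
$$

For $0<\operatorname{Re}r<m$, the transform $\mathcal D(t,r)=\int e^{ry}\chi v\,dy$ satisfies $\partial_t\mathcal D+g(r)\mathcal D=\mathcal S$, where

$$
\mathcal S=\int e^{ry}\Big([\partial_y^3-\partial_y,\chi]v-\chi f-\chi\big(N(U+v)-N(U)\big)\Big)dy.
$$

For small real $r$, interpolate between the unweighted bound and (10) with weight $e^{my/2}$. This gives $e^{g(r)t}\mathcal D\to0$, and hence

$$
\mathcal D(t,r)=-\int_t^\infty e^{g(r)(t'-t)}\mathcal S(t',r)\,dt'. \tag{11}
$$

We show that the right side is holomorphic near every $r_0\in(0,m]$. Decrease $\delta$ so that $3\delta<r_0$ and

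$$
2\sigma+g(r_0-\delta)>g(r_0),\qquad 2g(r_0-\delta)>g(r_0).
$$

We have

$$
|N(U+v)-N(U)|\le C(e^{-2y}+h^2e^{-2\delta y}+|v|^2)(|v|+|v_y|).
$$

The commutator is compactly supported and can be integrated by parts. For complex $r$ near $r_0$ we therefore obtain

$$
|\mathcal S|\le C(e^{-\lambda t}+h^2\mathcal V+\mathcal V^2),\qquad \mathcal V=\|e^{(r_0-\delta)y}v\|_{H^1(y>0)}.
$$

By (10), the integral of this bound over $[t,t+1]$ decays at an exponential rate greater than $g(r_0)$. So (11) converges uniformly near $r_0$.

On the other hand, $v=(u-R_2^--Q)-\sum_{n=1}^{n_1}h^nD_n$. By (9), the first bracket has a transform holomorphic for $\operatorname{Re}r<1$. The transform of the sum has a pole at $r=m$ for all but finitely many $t$, because the powers of $h$ are linearly independent. This contradicts (11). ∎

The problem is now one of ordinary differential equations. The function $V_1=P_1+q_1e^{-ky}$ solves $\mathcal LV_1=\sigma V_1$. The operator $\mathcal L$ acts separately on real and imaginary parts, as

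$$
\mathcal L_+X=X'''-X'+6(Q^2X)',\qquad \mathcal L_-Y=Y'''-Y'+AQ^2Y'+B(Q^2)'Y.
$$

Hence $V_1=2k(\cos\Theta\,X+i\sin\Theta\,Y)$. The real functions $X,Y$ do not depend on $\Theta$, and both are $e^{-ky}+O(e^{(1-k)y})$ at $-\infty$.

Assume from now on that $\sin\Theta\ne0$. Lemma 5 gives $Y=\mathrm{const}\cdot e^{-ky}+O(e^{-ry})$ at $+\infty$, for some $r>k'$.

Using $T'=Q^2$, $Q'=-QT$ and $A+2B=6$, one checks the Darboux relation

$$
(\partial_y+T)\mathcal L_-=\mathcal T(\partial_y+T),\qquad \mathcal TW=W'''-W'+(\mu^2-1)Q(QW)'. \tag{12}
$$

The operator $\mathcal T$ is a hyperbolic degeneration of Halphen's operator (compare [20]). For $r\in[0,1]$, let

$$
W_r=e^{-ry}\sum_{n\ge0}a_n\zeta^n,\qquad \zeta=\frac1{1+e^{2y}},\qquad a_0=1,
$$

be the Frobenius solution of $\mathcal TW_r=g(r)W_r$. The series converges for $|\zeta|<1$.

The function $W=Y'+TY$ solves $\mathcal TW=\sigma W$. It is nonzero, since $W\sim-(1+k)e^{-ky}$ at $-\infty$. At $+\infty$ it contains no $e^{-k'y}$ term, or no $ye^{-ky}$ term when $k=k'$. It is therefore a multiple of $W_k$. *A pure two-soliton thus requires the absence of reflection:*

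$$
e^{ky}W_k(y)=\mathrm{const}+O(e^y)\qquad(y\to-\infty). \tag{13}
$$

The corresponding estimates hold for derivatives.

To test (13), substitute the series, using $\partial_y=-2\zeta(1-\zeta)\partial_\zeta$, $Q^2=4\zeta(1-\zeta)$ and $T=1-2\zeta$. With $d_n=4n^2+6kn+3k^2-1$, which is positive for $n\ge1$, we find

$$
\begin{aligned}(n+1)d_{n+1}a_{n+1}={}&\big[2n(n+1)(4n+2+3k)-2(\mu^2-1)(2n+k+1)\big]a_n\\&-4n(n^2-\mu^2)a_{n-1}.\end{aligned} \tag{14}
$$

This recurrence splits. Define $b_n$ by

$$
nd_na_n=2(2n+k-1)(n^2-\mu^2)a_{n-1}+b_n. \tag{15}
$$

Then (14) reads $b_{n+1}=2n(2n+1)(n+k)a_n-4n(n^2-\mu^2)a_{n-1}$. Eliminate $a_{n-1}$ by (15), and use

$$
(2n+1)(n+k)(2n+k-1)-nd_n=k(1-k)(n-1).
$$

The result no longer contains $\mu$:

$$
b_{n+1}=\frac{2n}{2n+k-1}\big(b_n+k(1-k)(n-1)a_n\big),\qquad b_1=b_2=0. \tag{16}
$$

It is helpful to look first at the lowest coefficients,

$$
a_1=\frac{2(1-\mu^2)}{3(1+k)},\qquad a_2=\frac{(3+k)(4-\mu^2)}{d_2}\,a_1.
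$$

For the Sasa–Satsuma equation, $W_k=e^{-ky}$. For the Hirota equation, $W_k=e^{-ky}(k+T)/(k+1)$. Both satisfy (13), as they must. For the ratios $1:12:3$ and $1:6:6$ of [2], which have $\mu^2=2$ and $\mu^2=0$, we find $a_2\ne0$. The following criterion excludes these ratios and many others.

**Lemma 6.** *Suppose that $a_j\ne0$ and $a_jb_j\ge0$ for some $j\ge2$ with $(j+1)^2\ge\mu^2$. Then (13) fails.*

*Proof.* By (15) and (16), all later $a_n$ and $b_n$ have the sign of $a_j$. Moreover,

$$
\frac{a_n}{a_{n-1}}\ge\frac{2(2n+k-1)(n^2-\mu^2)}{nd_n}=1-\frac{k+1/2}n+O(n^{-2}).
$$

So $|a_n|\ge c_0n^{-k-1/2}$ for large $n$.

Consider the increment of $\sum a_i\zeta^i$ from $\zeta=1-1/n$ to $\zeta=1-1/(2n)$. The terms with $i<j$ contribute $O(1/n)$, and all other terms have one sign. Those with $n\le i\le2n$ contribute at least a positive multiple of $n^{1/2-k}$ in absolute value.

Since $1-\zeta\sim e^{2y}$, (13) would make the increment $O(n^{-1/2})$. This is impossible for $k<1$. ∎

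If $\mu^2\le9$ and $\mu^2\ne1,4$, Lemma 6 applies with $j=2$ for every $k$.

For larger $\mu$ we use another form of the equation. With $Z=QW$ and $\partial_\varphi=Q^{-1}\partial_y$, the equation $\mathcal TW=\sigma W$ becomes

$$
Z_{\varphi\varphi\varphi}+\mu^2Z_\varphi=\sigma Q^{-3}Z. \tag{17}
$$

Let $\mu\ge5$ be an integer. By (15), $b_\mu=\mu d_\mu a_\mu$. If $a_\mu\ne0$, Lemma 6 applies with $j=\mu$.

Suppose instead that $a_\mu=0$. Then all later coefficients vanish. Also $a_{\mu-1}\ne0$, since otherwise (14), run backwards, gives $a_0=0$. Hence $Z=QW_k$ is meromorphic, with a pole of order $\mu$ at $y=i\pi/2$.

In the local coordinate $s=\tanh\frac12(y-i\pi/2)$ we have $\partial_\varphi=is\partial_s$ and $Q^{-1}=2is/(1-s^2)$. Normalize $Z=s^{-\mu}\sum_{n\geq0} z_ns^n$ with $z_0=1$, and put $z_n=0$ for $n<0$. Equation (17) gives

$$
n(n-\mu)(n-2\mu)z_n=8\sigma\sum_{j\ge0}\binom{j+2}2z_{n-3-2j}.
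$$

For $0<n<\mu$ the factor on the left is positive. So $z_n\ge0$ in this range, and $z_3>0$. At $n=\mu$ the left side vanishes. The right side is positive, because it contains $z_0$ if $\mu$ is odd and $z_3$ if $\mu$ is even. This contradiction completes case 1 of the theorem.

Next let $\mu>3$ be a non-integer. Put $\Phi(y)=W_{k'}(-y)$, so that $\mathcal T\Phi=-\sigma\Phi$. The expression

$$
\beta(k)=W_k''\Phi-W_k'\Phi'+W_k\Phi''+\big((\mu^2-1)Q^2-1\big)W_k\Phi
$$

is independent of $y$. It is analytic in $k$ near $[0,1]$, since the Frobenius exponents used are not resonant. Under (13), letting $y\to-\infty$ and using $k^2+kk'+k'^2=1$ gives $\beta(k)=0$.

At $k=1$ we have $k'=0$ and $\sigma=0$, and (17) gives

$$
W_0=\mu^{-1}\cosh y\,\sin\Big(\mu\int_y^\infty Q\Big).
$$

As $y\to+\infty$, therefore, $\Phi\sim e^y\sin(\pi\mu)/(2\mu)$, while $W_1\sim e^{-y}$. Hence

$$
\beta(1)=\frac{\sin\pi\mu}\mu\ne0.
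$$

So $\beta$ has finitely many zeros in $[0,1]$, which proves case 2.

There remains $\mu=4$, that is, $A=18$ and $B=-6$. Here the soliton is reflectionless. Substitution into $\mathcal L_-Y=\sigma Y$, together with the uniqueness in Lemma 3, gives

$$
Y=\frac{e^{-ky}}{Y_*}\Big[5+14k^2+k^4+2k(7+3k^2)T+10(1-k^2)Q^2\Big], \tag{18}
$$

where $Y_*=(1-k)^2(5-4k+k^2)$. We must therefore go to second order.

For small $k$ we have $n_1\ge2$. Since $q_2=q_2^-=0$, Lemma 5 gives $P_2=D_2=O(e^{-ry})$ for every $r<1$. The real part of the equation for $P_2$ is

$$
(\mathcal L_+-2\sigma)\operatorname{Re}P_2=-4k^2\Big[6\cos^2\Theta\,(QX^2)'+\sin^2\Theta\,\big(18Y^2Q'-6(Y^2)'Q\big)\Big]. \tag{19}
$$

Let $r=2k+O(k^3)$ be the smaller positive root of $g(r)=2\sigma$, and put $\Psi=e^{ry}(1+r^2-2rT)$. Direct substitution gives

$$
\Psi'''-\Psi'+6Q^2\Psi'=-2\sigma\Psi,
$$

so $\Psi$ solves the adjoint homogeneous equation. Multiply (19) by $\Psi$ and integrate. The boundary terms vanish by Lemmas 3 and 5, and we obtain

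$$
I_0\cos^2\Theta+I_1\sin^2\Theta=0,\qquad I_0=\int\Psi(QX^2)',\qquad I_1=\int Y^2Q(\Psi'-4T\Psi).
$$

This identity holds for every pure solution, whatever its phase. Applied to the real modified KdV two-soliton with $\Theta=0$ [14], it shows that $I_0=0$.

To evaluate $I_1$, note that

$$
\Psi'-4T\Psi=e^{ry}\big[r^3+9r-(4+6r^2)T-10rQ^2\big].
$$

Insert (18) and expand in $k$. The term of order zero is odd in $y$ and integrates to zero. The integrals of $Q,Q^3,Q^5,Q^7$ are $\pi,\ \pi/2,\ 3\pi/8,\ 5\pi/16$. Therefore

$$
\begin{aligned}Y_*^2I_1&=k\int Q\Big[(5+10Q^2)^2(18-20Q^2)-112T^2(5+10Q^2)\Big]dy+O(k^2)\\&=(400-420)\pi k+O(k^2)=-20\pi k+O(k^2).\end{aligned}
$$

This is nonzero for small $k$, which contradicts $\sin\Theta\ne0$. Case 3 follows, and the theorem is proved.

In the original variables (2), the pulses in question are

$$
E=\sqrt{\frac{6\alpha_3}{3\alpha_4+2\alpha_5}}\;k\,\operatorname{sech}\!\big[k\big(\tau+\alpha_3(3\Omega^2+k^2)z-\tau_0\big)\big]\,e^{i(\Omega\tau+2\alpha_3\Omega^3z+\theta)},
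$$

and $\mu^2=-4\alpha_5/(3\alpha_4+2\alpha_5)$. All their collisions can be elastic only when $\alpha_5=-\alpha_4$ or $\alpha_5=-\alpha_4/2$. In particular, for $\alpha_5=0$, which is the equation studied numerically in [9], every collision with $\sin\Theta\ne0$ is inelastic.

In summary, elastic scattering of solitons characterizes the Hirota and Sasa–Satsuma equations within the family (3) with $\gamma_1+2\gamma_2>0$. For all other ratios with $5\gamma_1+22\gamma_2\ge0$, including the new ones proposed in [2], elasticity fails at every pair of distinct speeds and every relative phase other than $0$ and $\pi$. Outside this range we have not decided the finitely many speed ratios left in case 2, or the speed ratios that are not small when $\mu=4$. The proof also gives no estimate for the size of the defect left by a collision.
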